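\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{asses}[equation]{Assumptions}

\def\CC{\mathbb{C}} \def\RR{\mathbb{R}} \def\ZZ{\mathbb{Z}} \def\TT{\mathbb{T}}
\def\Ac{\mathcal{A}} \def\Cc{\mathcal{C}} \def\Fc{\mathcal{F}} \def\Gc{\mathcal{G}}
\def\Jc{\mathcal{J}} \def\Sc{\mathcal{S}} \def\Uc{\mathcal{U}} \def\Vc{\mathcal{V}}
\def\Ben{\mathfrak{B}} \def\k{\mathbf{k}} \def\ba{\mathbf{a}} \def\bZ{\mathbf{Z}}
\def\on{\operatorname} \def\ol{\overline} \def\wt{\widetilde}
\def\Fun{\on{Fun}} \def\Hom{\on{Hom}} \def\Perv{\on{Perv}} \def\Sup{\on{Sup}}
\def\op{{\rm op}} \def\eps{\varepsilon} \def\del{\partial}
\def\pf{\noindent{\sl Proof: }}

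\title{Perverse sheaves with infinite support on Ran spaces\\ and the PROB of bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov and Schechtman identified perverse sheaves supported on a finite skeleton of the
space $Z(\CC,L)_n$ of $0$-cycles (for instance, of the Ran space) with finitely supported
functors on a block of the PROB of $L$-graded bialgebras. They asked for a version without the
support condition. We obtain one, as an equivalence of unbounded derived categories and for a wider
class of monoids $L$, by using a semi-infinite category of sheaves. Factorizing perverse sheaves
of vector spaces on the Ran space are then the same as arbitrary bialgebras. We also show that
ordinary complexes of sheaves do not suffice: on them, the usual perversity conditions define
a t-structure only when the space is finite-dimensional.
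\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

\paragraph{Description of the main result.}
Let $L$ be a commutative monoid and $Z=Z(\CC,L)_n$ the space of $0$-cycles of degree $n\neq0$
on $\CC$ with coefficients in $L$. It is a symmetric product for $L=\ZZ_+$, and it is the Ran space
for the Boolean monoid $\TT=\{\ol0,\ol1\}$. Let $\Ben^L$ be the braided category (PROB) generated by
the universal $L$-graded bialgebra and $\Ben^L_n$ its block of degree $n$. For $L$ finitely generated
and suitably ordered, Kapranov and Schechtman \cite[Th.~6.14]{KS} proved that
\[
\Perv^{<\infty}(Z,\Vc)\,\simeq\,\Fun^{<\infty}(\Ben^L_n,\Vc).
\]
The sheaves on the left have finite-dimensional support, and the functors on the right
vanish on almost all objects. On the Ran space this excludes the functor defined by any nontrivial
bialgebra in vector spaces. They asked \cite[Rem.~6.15]{KS} for a category of perverse sheaves
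which accounts for all functors.

We construct such a category. Let $Y_r\subset Z$ be the closed subspace of cycles whose points have at most
$r$ distinct imaginary parts. On the Ran space it has infinite dimension and infinite codimension.
Define $D^{\infty/2}(Z)$ as the limit of the derived categories of cellular sheaves on the $Y_r$
under $!$-restriction. It has a subcategory $D^{\infty/2}_\Sc(Z)$ of constructible objects. Call
such an object perverse if its $!$-restriction to each $Y_r\setminus Y_{r-1}$ is a sheaf in degree $-r$.
Our main result, Theorem \ref{thm:main}, gives equivalences
\[
D^{\infty/2}_\Sc(Z)\,\simeq\,D\bigl(\Fun(\Ben^L_n,\Vc)\bigr),\qquad
\Perv(Z,\Vc)\,\simeq\,\Fun(\Ben^L_n,\Vc).
\]
For finite-dimensional support these notions are the classical ones, so the theorem contains that of \cite{KS}.
Besides removing the support condition and passing to derived categories, it removes the order and the
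finite generation from the hypotheses on $L$. For example, $L$ can be the lattice of subspaces of
$\mathbb F_q^N$, a case proposed in the introduction to \cite{KS}.

\paragraph{Second main result: ordinary complexes.}
It is also asked in \cite[Rem.~6.13]{KS} whether the usual conditions on stalks and costalks define a t-structure on
the category of all constructible complexes on $Z$, and whether the complexes satisfying both form an abelian category.
Theorem \ref{thm:naive} answers both questions negatively for every infinite-dimensional $Z$.
The condition on stalks alone does determine a t-structure. Its heart consists of the
\emph{complete} functors on $\Ben_n^L$ (Theorem \ref{thm:complete}), and for infinite-dimensional $Z$ not all
functors are complete. This is the reason for changing the ambient category.

\paragraph{Factorization.}
The motivation given in \cite{KS} for allowing infinite support is that factorizing systems of
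perverse sheaves ought to be bialgebras. Theorem \ref{thm:fact} proves this for sheaves of vector spaces.
On the Ran space one gets all bialgebras, with no connectedness or conilpotency assumption.
We do not treat factorization with coefficients in a general braided category.

\paragraph{The tools and earlier work.}
Contingency cells, Janus sheaves, their Cousin complexes and the idea of Verdier duality in one real direction all come from
\cite{KS}. We also use the algebraic description of $\Ben^L$ given there, for free monoids $L$.
The case $L=\ZZ_+$ is treated in \cite{KS-shuffle,KS-I}, and another description of perverse sheaves on
symmetric products is given in \cite{KSSY}. Kalugin \cite{Kal} relates unipotent factorizable sheaves on the Ran space
to conilpotent bialgebras.

The main new step is Theorem \ref{thm:flat}: inverting the anodyne morphisms in the category governing Janus presheaves
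creates no higher homology. It makes Theorem \ref{thm:main} an analog of Beilinson's theorem \cite{Bei}
for a fixed infinite stratification; see \cite{Gum} for such results on toric varieties. Its proof also gives a
normal form for morphisms of $\Ben^L$, parallel to that of Graves \cite{Gra} for ungraded braided bimonoids.

Two general ideas are borrowed. Mixing $!$-limits and $*$-limits is familiar for $\mathcal D$-modules on ind-schemes of infinite type
\cite{Ras}. The need for an equivalence relation finer than quasi-isomorphism on bar constructions is
familiar in Koszul duality \cite{Pos}.

\paragraph{Organization of the paper.}
In \S\ref{sec:cells} we set up cellular sheaves, and in \S\ref{sec:janus} we compare them with Janus presheaves.
The main theorem is stated in \S\ref{sec:perv} and reduced there to two algebraic statements, which are proved in
\S\ref{sec:loc} and \S\ref{sec:prob}. Ordinary complexes are studied in \S\ref{sec:ord}, and factorization in \S\ref{sec:fact}.

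\section{Contingency cells and cellular sheaves}\label{sec:cells}

\paragraph{Monoids and matrices.}
Fix a field $\k$ and a nonzero $\k$-algebra $\Lambda$. Let $\Vc$ be the category of $\Lambda$-modules;
for other abelian categories see Remark \ref{rem:V}. Derived categories are unbounded, and functors between
$\k$-linear categories are $\k$-linear. We fix a commutative monoid $L$ and a nonzero $n\in L$.

\begin{asses}\label{ass}
(a) If $a+b=0$ in $L$, then $a=b=0$.
(b) Each element of $L$ can be written as $a+b$ in only finitely many ways.
\end{asses}

\noindent These follow from the assumptions of \cite{KS}. They also hold for every finite lattice under join,
whereas a lattice satisfies the assumptions of \cite{KS} only if it is a chain.

A \emph{contingency matrix} is a matrix $M$ over $L$ with total sum $n$ and no zero row or column. Write $r(M)$, $c(M)$, $\nu(M)$
for the numbers of its rows, columns and nonzero entries. There are finitely many such matrices of each size.
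A \emph{contraction} $u:N\to M$ is a pair of monotone surjections, on rows and on columns, such that each entry
of $M$ is the sum of the entries of $N$ over it. Contractions form a category $\Gc$.

A contraction is \emph{horizontal} if it is the identity on rows, and \emph{vertical} if it is the identity on columns.
\emph{The letter $f$ always denotes a horizontal contraction and $g$ a vertical one.}
Every contraction is uniquely a composite of one of each kind, in either order. Let $\del_i$ be the vertical contraction adding
the rows $i$ and $i+1$. For $u:N\to M$ we have $\nu(N)\ge\nu(M)$, and $u$ is called \emph{anodyne} if equality holds.

For $f:M_1\to M$ and $g:N\to M$, let $\Sup(f,g)$ be the finite set of matrices $N_1$ with contractions
$f_1:N_1\to N$ and $g_1:N_1\to M_1$ such that $gf_1=fg_1$.

\paragraph{Types and convex cones.}
A \emph{type} $\lambda$ for $M$ is a choice, for each nonzero entry of $M$, of a decomposition into an ordered
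sum of nonzero parts. Let $I_\lambda$ be the set of all the parts. A vertical contraction $g:N\to M$ has a type, formed by the nonzero
entries of $N$ over the entries of $M$. Likewise for horizontal contractions. An anodyne contraction $M_1\to M$
identifies the types for $M_1$ with those for $M$.

\begin{lem}\label{lem:fork}
If $f$ is anodyne, then $\Sup(f,g)$ has one element, $f_1$ is anodyne, and $g_1$ has the same type as $g$.
The rule $g\mapsto g_1$ is a bijection from vertical contractions onto $M$ to those onto $M_1$.
The same holds with the two directions exchanged.
\end{lem}

\pf Each nonzero entry of $M$ has exactly one nonzero entry of $M_1$ over it. By Assumption \ref{ass}(a), the entries of $N$
over the former must be placed in the column of the latter, and all remaining entries of $N_1$ must be zero.
This does define an element of $\Sup(f,g)$. One recovers $g$ by factoring $fg_1$. \qed

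\medskip

Let $O(M,\lambda)\subset\RR^{I_\lambda}$ be the nonempty open convex cone defined by the inequalities $y_s<y_t$, imposed whenever
$s$ belongs to an earlier row of $M$ than $t$, or $s$ precedes $t$ in the decomposition of one entry.
It is a union of faces of the braid arrangement $\{y_s=y_t\}$. A face is an ordered partition of the set $I_\lambda$, and
we take its blocks as the rows of a matrix $N$. This gives the following dictionary.
\begin{itemize}
\item Faces in $O(M,\lambda)$ correspond bijectively to vertical contractions $g:N\to M$ of type $\lambda$. The face of $g$ has dimension $r(N)$.
\item Incidences of faces correspond to anodyne vertical contractions over $M$. For the standard orientations,
the incidence number of $\del_i$ is $(-1)^i$.
\item If $u:M_1\to M$ is vertical and anodyne, then $g\mapsto ug$ corresponds to the inclusion $O(M_1,\lambda)\subset O(M,\lambda)$.
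\end{itemize}

\begin{lem}\label{lem:cone}
Let $O\subset\RR^d$ be an open convex union of faces of the braid arrangement and $C\subset O$ a chamber.
Regard the faces in $O$ as a poset, with arrows from a face to the faces of its closure.
Let $X$ be a functor from this poset to complexes, taking all arrows to quasi-isomorphisms.

(a) If $X$ is covariant, then the projection $\bigoplus_AX(A)[\dim A]\to X(C)[d]$ from the cellular chain complex
and the map $X(C)\to\on{hocolim}X$ are quasi-isomorphisms.

(b) If $X$ is contravariant, then the inclusion $X(C)[-d]\to\bigoplus_AX(A)[-\dim A]$ into the cellular cochain complex is a quasi-isomorphism.
\end{lem}

\pf The nerve of the poset is homotopy equivalent to $O$, hence contractible. So the functors $H^qX$ are constant.
The poset being finite, a spectral sequence reduces us to constant $X$. The statements then describe the
Borel--Moore homology, the homology and the compactly supported cohomology of $O\simeq\RR^d$. \qed

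\paragraph{The space of cycles.}
Let $C_M$ be the cone of all $(x_1\le\dots\le x_{c(M)};\ y_1\le\dots\le y_{r(M)})$. It maps to the set $Z$ of $0$-cycles of degree $n$ by
\[
\pi_M(x,y)=\sum m_{ij}\cdot(x_j+\sqrt{-1}\,y_i).
\]
We give $Z$ the quotient topology from $\bigsqcup C_M$, in agreement with \cite[Prop.~3.4]{KS}.
The maps $\pi_M$ are closed with finite fibers, and the images $U_M$ of the interiors form a cell decomposition.
The unions of the cells with $\nu(M)\le d$ and with $r(M)\le r$ are closed subspaces, denoted $Z_{\le d}$ and $Y_r$.
The space $Z_{\le d}$ has finitely many cells and lies in $Y_d$.

Let $\Sc$ be the stratification of $Z$ by the unordered collection of multiplicities.
The stratum containing $U_M$ is a connected complex manifold of dimension $\nu(M)$.
Given $u:N\to M$, the cells $U_N$ and $U_M$ lie in the same stratum exactly when $u$ is anodyne.

Let $z=\sum m_x\cdot x\in U_M$. Surround the points $x$ by equal small open squares with sides parallel to the axes.
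Let $W$ be the neighborhood of $z$ formed by the cycles supported in these squares and having degree $m_x$ in the square around $x$.
Translating the parts of a cycle in the different squares separately shows that $\Sc$ is locally trivial along the strata.
Each point of $W\cap U_N$ determines a contraction $N\to M$. Through these contractions, a functor $F:\Gc^\op\to\Vc$ defines a sheaf on $Z$ with stalks $F(M)$.
We call such functors \emph{cellular sheaves} and put $D(Z)=D(\Fun(\Gc^\op,\Vc))$. The same notation is used for locally closed unions of cells.

The next statement shows that nothing is lost by working with $D(Z)$. Compare \cite[Prop.~6.2]{KS} for finite support, and
\cite{Lej} for general results of this kind.

\begin{prop}\label{prop:top}
$D(Z)$ is equivalent to the full subcategory of the derived category of all sheaves on $Z$ formed by complexes whose cohomology is constant
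on the cells. This subcategory is closed under products, and they are computed on stalks.
\end{prop}

\pf Let $h:W\times[0,1]\to W$ rescale each square by the factor $t\in[0,1]$. Then $h_0(W)=\{z\}$, $h_sh_t=h_{st}$, and $h_t$ preserves the cells for $t>0$.
The $h$-stable open sets $W'\ni z$ form a neighborhood basis, since the points whose trajectory stays in a given open set form an open set.

Let $F$ be a sheaf constant on the cells. Proper base change gives
$R\Gamma(W'\times[0,1],h^*F)\simeq R\Gamma(W',h_0^*F)$. Restricting to $t=1$, we get a map $F_z\to R\Gamma(W',F)$ inverse to taking the germ.
By \cite[Prop.~3.13]{Spa}, this vanishing of higher cohomology on a basis implies that a complex $K$ with such cohomology sheaves is the homotopy limit of its truncations.
Hence $R\Gamma(W',K)\simeq K_z$, which proves the claim about products.

It follows that in both categories each object is the homotopy limit of its restrictions to the $Z_{\le d}$.
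Each restriction is a finite iterated extension of objects $Rj_{N*}V=\pi_{N*}V$, where $j_N:U_N\to Z$ is the embedding and $V\in D(\Vc)$.
Such an object is given by the functor $M\mapsto V^{\Gc(N,M)}$, and in both categories
$\Hom(F,Rj_{N*}V)=\Hom(F(N),V)$. This gives full faithfulness and then essential surjectivity. \qed

\medskip

The same d\'evissage shows that $Rj_*$ and $j^!$ preserve cellular complexes when $j$ embeds a locally closed union of cells.

Let $D_\Sc(Z)\subset D(Z)$ consist of the \emph{constructible} complexes, those with locally constant cohomology on the strata.
Equivalently, $F(u)$ is a quasi-isomorphism for each anodyne $u$. With $j_S:S\to Z$ the embedding of a stratum, the classical perversity conditions are
\[
({\rm P}^-)\quad j_S^*F\in D^{\le-\dim S}\ \text{ for all }S,\qquad\qquad
({\rm P}^+)\quad j_S^!F\in D^{\ge-\dim S}\ \text{ for all }S.
\]
On each $Z_{\le d}$ they define a t-structure by gluing \cite[\S\S1.4, 2.1]{BBD}. So they define one on the category
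$D^{<\infty}_\Sc(Z)$ of bounded constructible complexes supported on some $Z_{\le d}$. Its heart is $\Perv^{<\infty}(Z,\Vc)$.

\section{Janus presheaves and vertical duality}\label{sec:janus}

\paragraph{The Janus category.}
A \emph{Janus presheaf} \cite[Def.~7.1]{KS} is a family of objects $E(M)$, contravariant in horizontal contractions and covariant in vertical ones, such that
\begin{equation}\label{eq:janus}
f^*g_*=\sum\nolimits_{\Sup(f,g)}g_{1*}f_1^*.
\end{equation}
It is a \emph{Janus sheaf} if anodyne contractions act by isomorphisms.

Let $\Jc$ be the $\k$-linear category whose objects are the contingency matrices, where $\Jc(M,M')$ has a basis of symbols $g_*f^*$, one for each
\emph{roof} $M\xleftarrow{f}P\xrightarrow{g}M'$. Composition is given by \eqref{eq:janus}. It is associative: in any bracketing, the composite of several roofs
is the sum over all matrices which have the rows of the first object and the columns of the last, and which contract to each apex by the given surjections.
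Janus presheaves are the functors on $\Jc$.

Put $D(\Jc)=D(\Fun(\Jc,\Vc))$ and $h_M=\Jc(M,-)\otimes\Lambda$. Call $E\in D(\Jc)$ \emph{local} if its cohomology objects are Janus sheaves.
Let $\Jc_r\subset\Jc$ be the full subcategory of matrices with at most $r$ rows. No morphism of $\Jc$ increases the number of rows.
So extension by zero is left adjoint to restriction, and it embeds $D(\Jc_r)$ in $D(\Jc)$ as a full subcategory. We likewise regard $D(Y_r)$ as a full subcategory of $D(Z)$.

\paragraph{The bar and cobar functors.}
The \emph{Cousin complex} \cite[\S8]{KS} of a Janus presheaf $E$ is the complex of cellular sheaves
\begin{equation}\label{eq:B}
BE(M)=\bigoplus_{g:N\to M}E(N)[r(N)],\qquad d[g,x]=\sum_{g=g'\del_i}(-1)^i[g',\del_{i*}x].
\end{equation}
Here $[g,x]$ denotes $x\in E(N)$ in the summand $g$. A contraction $u:M_1\to M$ acts by $[g,x]\mapsto\sum_{ug_1=gf}[g_1,f^*x]$.
This commutes with $d$ by \eqref{eq:janus}.

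To a cellular sheaf $F$ we attach the complex of Janus presheaves
\begin{equation}\label{eq:Omega}
\Omega F(M)=\prod_{g:N\to M}F(N)[-r(N)],\qquad d(g\otimes x)=\sum_{\del_i:N'\to N}(-1)^i\,g\del_i\otimes F(\del_i)x,
\end{equation}
with
\[
g'_*(g\otimes x)=g'g\otimes x,\qquad f^*(g\otimes x)=\sum\nolimits_{\Sup(f,g)}g_1\otimes F(f_1)x.
\]
Its term of degree $p$ is the $\Jc$-module induced from the restriction of $F$ to matrices with $p$ rows.
The maps $df^*$ and $f^*d$ agree, both being the sum over all $N_1\in\Sup(f,g)$ and all $\del_i:N_1'\to N_1$.

We extend $B$ to complexes by totalizing with direct sums, and $\Omega$ by totalizing with products.
The filtration by $r(N)$ shows that both preserve quasi-isomorphisms. The functor $B$ commutes with sums, and $\Omega$ commutes with products.

Let $Z_r^{\rm Im}=Y_r\setminus Y_{r-1}$ and let $\eps_r:Z_r^{\rm Im}\to Z$ be the embedding.
The following extends the vertical Verdier duality of \cite[\S8]{KS}, where the cancellation over a simplex used below also appears.

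\begin{prop}\label{prop:dual}
(a) For $F\in D(Z)$ and $r=r(M)$, the complex $\Omega F(M)$ is the stalk of $\eps_r^!F[-r]$ on $U_M$.

(b) $B$ and $\Omega$ restrict to inverse equivalences between $D(\Jc_r)$ and $D(Y_r)$.

(c) $B:D(\Jc)\to D(Z)$ is left adjoint to $\Omega$.
\end{prop}

\pf The factorizations of a monotone surjection into two correspond to the subsets of the set of gaps that it closes.
With the signs above they span the augmented chain or cochain complex of a simplex. This complex is acyclic unless the surjection is the identity.

(a) By Yoneda's lemma, $\Omega F(M)=\Hom^\bullet(Q_M,F)$ for a bounded above complex of projectives $Q_M$. A $\Lambda$-basis of $Q_M(X)$
is given by the chains $X\to N\xrightarrow{g}M$. Group them by their composite. The preceding remark gives $Q_M\simeq K_M[r]$,
where $K_M(X)$ is free on the horizontal contractions $X\to M$. Now $K_M$ is $\eps_{r!}$ of the cellular sheaf on $Z^{\rm Im}_r$ represented by $M$,
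so $R\Hom(K_M,F)=(\eps_r^!F)(M)$.

(b) The definitions give $\Omega(K_M[r(M)])=h_M$, with zero differential, and the augmentation of $Q_M$ corresponds to the identity of $M$. Hence
\begin{equation}\label{eq:ff}
R\Hom(G,F)\longrightarrow R\Hom(\Omega G,\Omega F)
\end{equation}
is an isomorphism for $G=K_M$ and every $F\in D(Z)$. The $K_M$ with $r(M)\le r$ generate $D(Y_r)$ under sums, shifts and cones, as one sees by filtering the representable
cellular sheaves by the number of rows. On $D(Y_r)$ the products in \eqref{eq:Omega} are finite, so $\Omega$ commutes with sums there.
Thus \eqref{eq:ff} is an isomorphism for all $G\in D(Y_r)$ and $F\in D(Z)$. Since the $h_M$ with $r(M)\le r$ generate $D(\Jc_r)$, the functor $\Omega:D(Y_r)\to D(\Jc_r)$ is an equivalence.

Let $\Omega^\oplus\subset\Omega$ be the totalization by sums. Then $\Omega^\oplus BE(M)$ is the sum of the $E(N)[r(N)-r(N')]$ over the chains of vertical contractions
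$N\to N'\xrightarrow{g}M$. Map the summands in which $N\to N'$ is the identity to $E(M)$ by $\pm g_*$, and the others to zero.
On the summand of $N\xrightarrow{\del_i}N'\xrightarrow gM$ each of the two differentials contributes $(-1)^i(g\del_i)_*$.
So for suitable signs, depending only on $r(N)$, we get a morphism of complexes of Janus presheaves $\Omega^\oplus BE\to E$.

Filter its source increasingly by $r(N)$. The associated graded complex splits according to the composite $N\to M$, and only the identity contributes cohomology.
So the morphism is a quasi-isomorphism, and we obtain
\[
\eta:E\simeq\Omega^\oplus BE\longrightarrow\Omega BE.
\]
It is invertible for $E\in D(\Jc_r)$, since then $BE\in D(Y_r)$. This proves (b).

(c) The map $R\Hom(BE,F)\to R\Hom(E,\Omega F)$ defined by $\eta$ is an isomorphism for $E=h_M$, by \eqref{eq:ff}.
Both sides take sums in $E$ to products, so it is an isomorphism for all $E$. \qed

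\begin{prop}\label{prop:constr}
$B$ takes local complexes to constructible ones, and $\Omega$ takes constructible complexes to local ones.
\end{prop}

\pf Let $E$ be local. The summands of \eqref{eq:B} with $\nu(N)\le d$ form an increasing exhaustive filtration, preserved by anodyne contractions.
Only anodyne $\del_i$ survive in the associated graded complex. By the dictionary of \S\ref{sec:cells}, its $d$th piece is the sum,
over the types with $|I_\lambda|=d$, of the cellular chain complexes of $O(M,\lambda)$ with coefficients in $E$.

Let $u:M_1\to M$ be anodyne. If $u$ is horizontal, then by Lemma \ref{lem:fork} it matches the summands bijectively and acts on each by a quasi-isomorphism.
If $u$ is vertical, it acts by the projection from the chains of $O(M,\lambda)$ to those of $O(M_1,\lambda)$.
This is a quasi-isomorphism by Lemma \ref{lem:cone}(a), applied to both cones and a chamber of the smaller one. So $BE$ is constructible.

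For $F$ constructible, $\Omega F(M)$ is the limit of the surjective tower of its quotients $\nu(N)\le d$.
The kernels in this tower are sums of cellular cochain complexes of the $O(M,\lambda)$.
The same argument with Lemma \ref{lem:cone}(b) shows that anodyne contractions act by quasi-isomorphisms on these kernels, and hence on the limit. \qed

\section{Perverse sheaves with arbitrary support}\label{sec:perv}

\paragraph{The semi-infinite derived category.}
Regard the $D(Y_r)$ as stable $\infty$-categories and put
\[
D^{\infty/2}(Z)=\varprojlim\,\bigl(D(Y_1)\xleftarrow{\ i^!\ }D(Y_2)\xleftarrow{\ i^!\ }\cdots\bigr),
\]
where $i$ denotes the closed embeddings. An object $\Fc$ is a sequence $F_r\in D(Y_r)$ with isomorphisms $F_r\simeq i^!F_{r+1}$.
Each $D(Y_r)$ is a full subcategory, formed by the sequences which are constant from the $r$th place on.
If $Z$ is finite-dimensional, then $D^{\infty/2}(Z)=D(Z)$. We write $\eps_r^!\Fc$ for the restriction of $F_r$ to the open subset $Z_r^{\rm Im}\subset Y_r$.

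\begin{prop}\label{prop:Phi}
There is an equivalence $\Phi:D^{\infty/2}(Z)\to D(\Jc)$ with $\Phi\Fc|_{\Jc_s}=\Omega F_s$.
In particular, $\Phi\Fc(M)$ is the stalk of $\eps_r^!\Fc[-r]$ on $U_M$, where $r=r(M)$.
\end{prop}

\pf The equivalences of Proposition \ref{prop:dual}(b) commute with the extensions by zero, and hence with their right adjoints.
So $D^{\infty/2}(Z)$ is the limit of the $D(\Jc_r)$ under restriction. The functor from $D(\Jc)$ to this limit has the left adjoint
$(E_r)\mapsto\on{hocolim}E_r$. The unit and counit are invertible, because the sequence $E_r(M)$ is constant for $r\ge r(M)$. \qed

\paragraph{Constructibility and perversity.}
Let $Z_c^{\rm Re}$ be the union of the cells with $c$ columns. An object $\Fc$ can be $!$-restricted to $Z_r^{\rm Im}$, and its terms can be $*$-restricted to $Z_c^{\rm Re}$.
We test constructibility on these two restrictions. Note that a stratum $S$ lies in $Y_{\dim S}$, and that
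$S\cap Z_r^{\rm Im}$ and $S\cap Z_c^{\rm Re}$ are manifolds: their components are products of cones $\{t_1<\dots<t_p\}$.

\begin{Defi}
An object $\Fc\in D^{\infty/2}(Z)$ is \emph{constructible} if, for every stratum $S$, all $r,c$ and all $s\ge\dim S$, the following complexes have locally constant cohomology:
\begin{itemize}
\item[(C$'$)] the $*$-restriction of $\eps_r^!\Fc$ to $S\cap Z_r^{\rm Im}$;
\item[(C$''$)] the $!$-restriction of $F_s|_{Y_s\cap Z_c^{\rm Re}}$ to $S\cap Z_c^{\rm Re}$.
\end{itemize}
These objects form a full subcategory $D_\Sc^{\infty/2}(Z)$. Consider on it the conditions
\[
({\rm Q}^-)\quad\eps_r^!\Fc\in D^{\le-r}\ \text{ for all }r,\qquad\qquad({\rm Q}^+)\quad\eps_r^!\Fc\in D^{\ge-r}\ \text{ for all }r.
\]
The full subcategory of objects satisfying both is denoted $\Perv(Z,\Vc)$.
\end{Defi}

\begin{prop}\label{prop:C}
$\Fc$ is constructible if and only if $E=\Phi\Fc$ is local.
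\end{prop}

\pf The maps $f^*$ of $E$ are the generalization maps between the stalks of the $\eps_r^!\Fc[-r]$. So (C$'$) says that $f^*$ is a quasi-isomorphism for anodyne $f$.

The space $Y_s\cap Z_c^{\rm Re}$ has finitely many cells, and all contractions between them are vertical.
The costalk of $F_s|_{Y_s\cap Z_c^{\rm Re}}$ at a point of $U_M$ is the compactly supported cohomology of a small neighborhood.
Its cellular cochain complex is $\Omega F_s(M)[-c]=E(M)[-c]$, and the extension maps between costalks are the $g_*$.
Costalks and these maps are unchanged by $!$-restriction to $S\cap Z_c^{\rm Re}$. By Verdier duality on this manifold, a cellular complex on it
is locally constant exactly when the maps between its costalks are quasi-isomorphisms. So (C$''$) says that $g_*$ is a quasi-isomorphism for anodyne $g$. \qed

\paragraph{The main result.}
We recall the definitions of \cite[\S5]{KS}. An \emph{$L$-graded bialgebra} in a $\k$-linear braided category with braiding $R$ is a family $(A_m)_{m\in L}$ with $A_0=\mathbf1$,
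with associative maps $\mu_{a,b}:A_a\otimes A_b\to A_{a+b}$ and coassociative maps $\Delta_{a,b}$ in the opposite direction.
These are the identities if $a$ or $b$ is $0$, and
\begin{equation}\label{eq:bialg}
\Delta_{l_1,l_2}\,\mu_{m_1,m_2}=\sum(\mu_{o_{11},o_{21}}\otimes\mu_{o_{12},o_{22}})(1\otimes R\otimes1)(\Delta_{o_{11},o_{12}}\otimes\Delta_{o_{21},o_{22}}),
\end{equation}
where $\|o_{ij}\|$ runs over the $2\times2$ matrices with row sums $m_i$ and column sums $l_j$.
The PROB $\Ben^L$ is the $\k$-linear braided category freely generated by such a bialgebra $\ba$.
Its block $\Ben_n^L$ is the full subcategory on the objects $\ba_{m_1}\otimes\dots\otimes\ba_{m_d}$ with $m_i\neq0$ and $\sum m_i=n$.

\begin{thm}\label{thm:main}
Let $L$ satisfy Assumptions \ref{ass}.

(a) There is an equivalence $D_\Sc^{\infty/2}(Z)\simeq D(\Fun(\Ben_n^L,\Vc))$.

(b) The conditions $({\rm Q}^\pm)$ define a t-structure on $D_\Sc^{\infty/2}(Z)$, which corresponds to the standard one. In particular,
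\[
\Perv(Z,\Vc)\simeq\Fun(\Ben_n^L,\Vc).
\]

(c) $D_\Sc^{<\infty}(Z)$ is a full subcategory of $D_\Sc^{\infty/2}(Z)$, on which $({\rm Q}^\pm)$ are equivalent to $({\rm P}^\pm)$.
The objects of $\Perv^{<\infty}(Z,\Vc)$ correspond to the functors vanishing on almost all objects.
\end{thm}

Let $\ol\Jc$ be the $\k$-linear localization of $\Jc$ at the $f^*$ and $g_*$ with $f,g$ anodyne, so that Janus sheaves are the functors on $\ol\Jc$.
We deduce the theorem from two statements, to be proved in the next two sections.

\begin{thm}\label{thm:flat}
The functor $D(\Fun(\ol\Jc,\Vc))\to D(\Jc)$ is fully faithful, and its essential image consists of the local complexes.
\end{thm}

\begin{prop}\label{prop:xi}
There is an equivalence $\xi:\ol\Jc\to\Ben_n^L$ taking $M$ to $\bigotimes\ba_{m_{ij}}$.
\end{prop}

\noindent{\sl Proof of Theorem \ref{thm:main}:}
Parts (a) and (b) follow from these two statements and Propositions \ref{prop:Phi} and \ref{prop:C}.

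For (c), note that \eqref{eq:B} and \eqref{eq:Omega} involve only matrices with $\nu(N)\ge\nu(M)$.
So by Propositions \ref{prop:dual}(b) and \ref{prop:constr}, $\Omega$ identifies $D_\Sc^{<\infty}(Z)$ with the bounded local complexes which are acyclic for $\nu(M)\gg0$.
This subcategory is stable under truncation.

We always have $r(N)\le\nu(N)$, and each stratum contains a cell with one column, for which equality holds. So for constructible $F$ the condition $({\rm P}^-)$ is equivalent to
\begin{equation}\label{eq:U}
F(N)\in D^{\le-r(N)}\quad\text{for all }N.
\end{equation}
For $F\simeq B\Omega F$ in $D_\Sc^{<\infty}(Z)$, the formulas \eqref{eq:B} and \eqref{eq:Omega} show that \eqref{eq:U} holds if and only if $\Omega F\in D^{\le0}$.
Thus the two t-structures have the same nonpositive part, and so they coincide. \qed

\begin{rem}\label{rem:V}
Any small $\k$-linear abelian category $\Vc'$ has an exact full embedding into some $\Vc$, by the Freyd--Mitchell theorem.
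Define $\Perv(Z,\Vc')$ by requiring the stalks of the sheaves $\eps_r^!\Fc[-r]$ to lie in $\Vc'$. Then (b) gives
$\Perv(Z,\Vc')\simeq\Fun(\Ben_n^L,\Vc')$, independently of the embedding.
\end{rem}

\section{The localization of the Janus category}\label{sec:loc}

\paragraph{Stable flatness.}
Let $\Jc^+$, resp.\ $\Jc^-$, be spanned by the roofs $g_*f^*$ in which $g$, resp.\ $f$, is anodyne, and let $\Ac=\Jc^+\cap\Jc^-$.
By Lemma \ref{lem:fork} these are subcategories, and $\Ac$ is the linearization of an ordinary category $\mathbb A$.
Transposition of matrices is an anti-automorphism of $\Jc$ which exchanges $\Jc^+$ and $\Jc^-$.

Let $\Cc$ be one of $\Ac,\Jc^\pm,\Jc$ and let $\ol\Cc$ be its localization at $\mathbb A$. A $\Cc$-module is a functor to vector spaces. It is \emph{local} if it factors through $\ol\Cc$.
Borrowing a term from \cite{NR}, call $\Cc$ \emph{stably flat} if
\[
\on{Tor}_i^\Cc\bigl(\ol\Cc(-,N),\ol\Cc(M,-)\bigr)=0\quad\text{for all }M,N\text{ and }i>0.
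\]
This condition is invariant under passing to the opposite category. It is equivalent to the following:
\begin{itemize}
\item[$(*)$] For each $M$ there is a local module $P$ such that $R\Hom_\Cc(P,X)\simeq X(M)$, naturally in the local module $X$.
\end{itemize}
Indeed, such a $P$ is $\ol\Cc(M,-)$ by Yoneda's lemma, and taking for $X$ the linear dual of $\ol\Cc(-,N)$ gives the vanishing of Tor.
The converse follows from $R\Hom_\Cc(P,X)=R\Hom_{\ol\Cc}(\ol\Cc\otimes^{\mathbf L}_\Cc P,X)$.

\begin{lem}\label{lem:A}
$\Ac$ is stably flat.
\end{lem}

\pf The category $\ol\Ac$ is the linearized fundamental groupoid of $\mathbb A$. The Tor groups vanish if $M$ and $N$ lie in different components.
Otherwise they are the homology, with constant coefficients, of the universal cover of a component of the nerve. So it suffices to show that the components are aspherical.

Fix a collection of nonzero entries, indexed by a finite set $I$. Let $\on{Conf}_I\subset\CC^I$ be the configuration space.
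A matrix with these entries, labelled by $I$, is a pair $(x,y)$ of faces of the braid arrangement in $\RR^I$ with $x+\sqrt{-1}\,y\subset\on{Conf}_I$.
Order the faces by inclusion of closures. The labelled matrices and anodyne roofs form a poset $\mathbb A_I$, with an arrow $(x,y)\to(x',y')$ when $x\le x'$ and $y\ge y'$.
The permutations of $I$ preserving the entries act freely on it, and the quotient is the corresponding part of $\mathbb A$.

For fixed $y$ let $X_y$ be the poset of admissible $x$. It grows with $y$. The Grothendieck construction of $y\mapsto X_y^\op$ is $\mathbb A_I^\op$.
That of $y\mapsto X_y$ is the poset of all faces $x+\sqrt{-1}\,y$ in $\on{Conf}_I$, whose nerve is homotopy equivalent to $\on{Conf}_I$.
By Thomason's theorem \cite{Tho}, the nerve of a Grothendieck construction is the homotopy colimit of the nerves of the fibers.
A poset and its opposite have naturally homeomorphic nerves, so the nerve of $\mathbb A_I$ is homotopy equivalent to $\on{Conf}_I$.
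This space is aspherical \cite{FN}. \qed

\paragraph{Induction in the vertical direction.}

\begin{lem}\label{lem:ind}
Let $(\Cc,\Cc')$ be $(\Ac,\Jc^-)$ or $(\Jc^+,\Jc)$, and let $X$ be a local $\Cc$-module. Then $X'=\Cc'\otimes_\Cc^{\mathbf L}X$ is a local module in degree $0$.
For any choice of vertical contractions $g_\lambda:N_\lambda\to M$, one of each type, the maps $x\mapsto g_{\lambda*}\otimes x$ give an isomorphism
\begin{equation}\label{eq:ind}
\bigoplus\nolimits_\lambda X(N_\lambda)\simeq X'(M).
\end{equation}
\end{lem}

\pf Let $\Gc''$ and $\mathbb A''$ be the categories of vertical and of anodyne vertical contractions. The roof bases give
\[
\Cc(M,-)=\bigoplus_{f:P\to M}\k\mathbb A''(P,-),\qquad\Cc'(M,-)=\bigoplus_{f:P\to M}\k\Gc''(P,-).
\]
Both sums run over the same set: all anodyne $f$ for the first pair, and all $f$ for the second. Resolving $X$ by sums of representables, we get
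$X'\simeq\k\Gc''\otimes^{\mathbf L}_{\k\mathbb A''}X$.

So $X'(M)$ is the homotopy colimit of $X(N)$ over the category of all $g:N\to M$ and anodyne vertical contractions between them.
This category is the disjoint union of the face posets of the cones $O(M,\lambda)$. Lemma \ref{lem:cone}(a) gives \eqref{eq:ind} when the $g_\lambda$ are chambers, and hence for any choice, as $X$ is local.

Let $u:M_1\to M$ be anodyne. If $u$ is vertical, then $u_*(g_*\otimes x)=(ug)_*\otimes x$, and $g\mapsto ug$ takes a set of representatives of the types for $M_1$ to one for $M$.
If $u$ is horizontal, then $u^*(g_*\otimes x)=g_{1*}\otimes f_1^*x$. By Lemma \ref{lem:fork}, $f_1^*$ is invertible on $X$, and $g\mapsto g_1$ takes representatives to representatives.
In both cases \eqref{eq:ind} shows that $u$ acts invertibly. \qed

\medskip

\noindent{\sl Proof of Theorem \ref{thm:flat}:}
Let $(\Cc,\Cc')$ be as in Lemma \ref{lem:ind}. If $P$ satisfies $(*)$ for $\Cc$, then $\Cc'\otimes^{\mathbf L}_\Cc P$ satisfies $(*)$ for $\Cc'$, by the lemma and adjunction.
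Starting from Lemma \ref{lem:A}, we find that $\Jc^-$ is stably flat. By transposition so is $\Jc^+$, and therefore so is $\Jc$.

Resolving a Janus sheaf $E$ by sums of the $\ol\Jc(M,-)\otimes\Lambda$, we see that the unit $E\to\ol\Jc\otimes_\Jc^{\mathbf L}E$ is an isomorphism.
This extends to bounded local complexes by d\'evissage, and to bounded above ones because the tensor product is right t-exact.
It extends to all local complexes because $E=\on{hocolim}\tau^{\le m}E$. Restriction from $\ol\Jc$ to $\Jc$ is conservative, so the counit is an isomorphism too. \qed

\medskip

The proof shows that $\ol\Cc'(M,-)=\Cc'\otimes_\Cc\ol\Cc(M,-)$. Applying \eqref{eq:ind} to the second pair and its transpose to the first, we obtain a normal form.

\begin{prop}\label{prop:basis}
Choose horizontal contractions $f_\kappa:P_\kappa\to M$ and vertical contractions $g_\lambda:N_\lambda\to M'$, one of each type.
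Then the morphisms $g_{\lambda*}\,\beta\,f_\kappa^*$ form a basis of $\ol\Jc(M,M')$, where $\beta$ runs over the morphisms $P_\kappa\to N_\lambda$ of the fundamental groupoid of $\mathbb A$. \qed
\end{prop}

\section{The localized Janus category and the PROB}\label{sec:prob}

\paragraph{The Janus sheaf of a bialgebra.}
We recall the construction of \cite[Prop.~7.3]{KS}, writing the tensor factors row by row. Let $A$ be an $L$-graded bialgebra.
The braided tensor power $A^{\otimes c}$ is an $L^c$-graded algebra. A monotone surjection of columns gives, by iterated comultiplication, a homomorphism of such algebras.
Put $E_A(M)=\bigotimes_i\bigotimes_jA_{m_{ij}}$. Let $g_*$ multiply the rows in $A^{\otimes c}$, and let $f^*$ apply to each row the appropriate component of the above homomorphism.
Then \eqref{eq:janus} expresses its multiplicativity. Anodyne $f$ act by identities and anodyne $g$ by braids, so $E_A$ is a Janus sheaf.

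For $A=\ba$ this defines $\xi:\ol\Jc\to\Ben_n^L$. We use the following case of \cite[Th.~9.7]{KS}, where $\ol\Jc$ is denoted $\mathfrak{CM}_n(L)$:
\emph{if $L$ is a finitely generated free commutative monoid, then $\xi$ is an equivalence.}

\paragraph{Proof of Proposition \ref{prop:xi}.}
Every matrix is isomorphic in $\ol\Jc$ to a one-column matrix: split the rows until each has one nonzero entry, and then add all the columns.
The one-column matrices correspond bijectively to the objects of $\Ben_n^L$.

The morphisms of $\Ben_n^L$ are generated by those of the form $1\otimes\mu\otimes1$, $1\otimes\Delta\otimes1$ and $1\otimes R^{\pm1}\otimes1$.
A diagonal matrix has anodyne contractions to a column and to a row, and $\xi$ takes both to identities.
Contractions of a column give the $\mu$, and contractions of a row give the $\Delta$.
A diagonal matrix with two adjacent columns exchanged also contracts to a column and to a row, and this gives $R^{\pm1}$. So $\xi$ is full and essentially surjective.

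To prove faithfulness, let $\wt L$ be the free commutative monoid on the finite set of nonzero summands of $n$, and $\pi:\wt L\to L$ the natural map. Then $\pi^{-1}(0)=\{0\}$.
Mark with a tilde the objects attached to $\wt L$. After adjoining direct sums to $\Ben^{\wt L}$, we have the $L$-graded bialgebra $A_m=\bigoplus_{\pi(\wt m)=m}\wt\ba_{\wt m}$.
The functor $E_A$ factors through $\xi$, so it is enough to show that $E_A$ is faithful.

We have $E_A(M)=\bigoplus\wt\xi(\wt M)$, the sum over the lifts of $M$ to $\wt L$. Consider a basis element $g_{\lambda*}\beta f_\kappa^*$ from Proposition \ref{prop:basis}.
The matrix $P_\kappa$ has at least one lift $\wt P$. Each lift determines a lift $\wt f$ of $f_\kappa$. It is transported uniquely along anodyne contractions, so it also determines lifts $\wt\beta$ of $\beta$ and $\wt g$ of $g_\lambda$.
By the definition of $A$,
\[
E_A(g_{\lambda*}\,\beta\,f_\kappa^*)=\sum\nolimits_{\wt P}\wt\xi(\wt g_*\,\wt\beta\,\wt f^*),
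\]
the sum being finite on each summand of the source. The lifts of the $f_\kappa$ with a given target form a set of representatives of the types for that target, and likewise for the $g_\lambda$.
So the morphisms $\wt g_*\wt\beta\wt f^*$, for all $(\kappa,\beta,\lambda,\wt P)$, are distinct members of bases as in Proposition \ref{prop:basis}.
Since $\wt\xi$ is faithful, $E_A$ takes our basis to a linearly independent family. \qed

\medskip

The proof of Theorem \ref{thm:main} is now complete.

\section{Perversity in the ordinary derived category}\label{sec:ord}

\paragraph{Complete functors.}
We identify Janus sheaves with functors on $\Ben_n^L$. Let $\Fun^\wedge(\Ben_n^L,\Vc)$ be the smallest full subcategory which contains the functors vanishing on almost all objects
and is closed under products, kernels, cokernels and extensions. Its objects will be called \emph{complete}.
The condition $({\rm Q}^+)$ makes sense for $F\in D_\Sc(Z)$, and it means that $\Omega F\in D^{\ge0}$.

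\begin{thm}\label{thm:complete}
The conditions $({\rm P}^-)$ and $({\rm Q}^+)$ define a t-structure on $D_\Sc(Z)$. The functors $\Omega$ and $B$ identify its heart with $\Fun^\wedge(\Ben_n^L,\Vc)$.
\end{thm}

Let $\Uc\subset D(Z)$ be the full subcategory defined by \eqref{eq:U}. Put $T=\Omega B$, and call $E\in D(\Jc)$ \emph{$T$-complete} if the unit $E\to TE$ is an isomorphism.

\begin{lem}\label{lem:U}
We have $B(D^{\le0})\subset\Uc$ and $\Omega(\Uc)\subset D^{\le0}$. The counit $B\Omega F\to F$ is an isomorphism for $F\in\Uc$.
\end{lem}

\pf The first inclusion is clear from \eqref{eq:B}. Let $F\in\Uc$. It is the homotopy limit of the $F|_{Y_r}$. The tower $\Omega(F|_{Y_r})$ and its successive fibers lie in $D^{\le0}$.
So the tower is surjective on $H^0$, and its homotopy limit $\Omega F$ lies in $D^{\le0}$.
On complexes in degrees $\le0$ the sum \eqref{eq:B} is finite in each degree, so $B$ commutes with their products.
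Hence $B\Omega F=\on{holim}B\Omega(F|_{Y_r})=F$, by Proposition \ref{prop:dual}(b). \qed

\medskip

The next argument is modelled on the theory of derived complete modules, cf.\ \cite[App.~A]{HS}.

\begin{lem}\label{lem:T}
(a) A bounded above complex is $T$-complete if all its terms, or all its cohomology objects, are $T$-complete.

(b) $T$-complete Janus presheaves are closed under products, kernels, cokernels and extensions.
\end{lem}

\pf By Lemma \ref{lem:U}, $T$ is right t-exact. So (a) reduces by truncation to the bounded case, which is clear. Closure under extensions is also clear.

By the same lemma $T$ is an idempotent monad on $D^{\le0}$. Put $T_0=H^0T$. Since $H^0TX=T_0H^0X$ for $X\in D^{\le0}$, the functor $T_0$ is a right exact idempotent monad on Janus presheaves.
The presheaves for which $E\to T_0E$ is invertible thus form a reflective subcategory $\mathcal K$, closed under products, kernels and cokernels.
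It contains the $T$-complete presheaves, and it remains to prove the converse.

If $P=\bigoplus h_{M_i}$, then $BP\simeq\bigoplus K_{M_i}[r(M_i)]$, and \eqref{eq:Omega} shows that $TP$ is concentrated in degree $0$. So $TP$ is a $T$-complete presheaf.
For $E\in\mathcal K$, a surjection $P\to E$ factors through a surjection $TP\to E$, whose kernel is again in $\mathcal K$.
Iterating, we get a left resolution of $E$ by $T$-complete presheaves. Now apply (a). \qed

\medskip

\noindent{\sl Proof of Theorem \ref{thm:complete}:}
Complete functors are $T$-complete, by Proposition \ref{prop:dual}(b) and Lemma \ref{lem:T}(b).
For $F\in D_\Sc(Z)$ we have $\Omega F=\on{holim}\Omega(F|_{Z_{\le d}})$. The cohomology objects of $\Omega(F|_{Z_{\le d}})$ are Janus sheaves by Proposition \ref{prop:constr}, and they vanish for $\nu(M)>d$.
The Milnor sequence shows that every $H^q\Omega F$ is complete.

Hence $E=\tau^{\le0}\Omega F$ is local and $T$-complete. The complex $BE$ is constructible and satisfies $({\rm P}^-)$.
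The cone $G$ of the adjoint map $BE\to F$ has $\Omega G=\tau^{\ge1}\Omega F$. This gives the truncation triangles.
If $F$ satisfies $({\rm P}^-)$ and $\Omega G\in D^{\ge1}$, then
\[
\Hom(F,G)=\Hom(B\Omega F,G)=\Hom(\Omega F,\Omega G)=0.
\]
So we have a t-structure. For $F$ in its heart, $\Omega F$ is a complete functor and $B\Omega F\simeq F$.
For a complete functor $E$ we have $\Omega BE\simeq E$, so $BE$ lies in the heart. \qed

\paragraph{Failure of the classical conditions.}

\begin{thm}\label{thm:naive}
The following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is finite-dimensional.
\item[(ii)] The conditions $({\rm P}^\pm)$ define a t-structure on $D_\Sc(Z)$.
\item[(iii)] The full subcategory $\mathcal P\subset D_\Sc(Z)$ of objects satisfying $({\rm P}^-)$ and $({\rm P}^+)$ is abelian.
\item[(iv)] Every functor $\Ben_n^L\to\Vc$ is complete.
\item[(v)] No nonzero Janus sheaf has an acyclic Cousin complex.
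\end{itemize}
\end{thm}

If (i) holds, then (ii) and (iii) are classical, (iv) is trivial, and (v) follows from Proposition \ref{prop:dual}(b).
For the rest of the section suppose that $Z$ is infinite-dimensional. Then $n$ is a sum of arbitrarily many nonzero elements.
In a long enough sum two partial sums coincide, so $n+e=n$ for some $e\ne0$. The positive multiples of $e$ are nonzero summands of $n$. They form a finite semigroup, which contains an idempotent.
So we may assume that $e+e=e$.

Let $F_0=\Lambda_{S_0}[1]$, where $S_0=\{n\cdot z\}\simeq\CC$ is the smallest stratum.

\begin{prop}\label{prop:ghost}
There is $F\in D_\Sc(Z)$ satisfying $({\rm P}^-)$, with $j_S^!F=0$ for all $S$, together with a morphism $F\to F_0$ which is surjective on $H^{-1}$.
\end{prop}

\pf Consider the proper maps with finite fibers
\[
p_r:\CC^{r+1}\to Z,\qquad(z_0,\dots,z_r)\mapsto n\cdot z_0+e\cdot z_1+\dots+e\cdot z_r.
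\]
The preimage of a stratum $S$ is a finite covering of $S$, and is a union of diagonal strata of the same dimension.
Let $j:X\to\CC^{r+1}$ be the complement of some of the diagonals $z_a=z_b$, and put $F_X=p_{r*}Rj_*\Lambda_X[r+1]$. This complex is constructible.
Near a point with $d$ distinct coordinates, $X$ is the complement of an arrangement of rank at most $r+1-d$, which has no cohomology above that degree. So $F_X$ satisfies $({\rm P}^-)$.

Let $F_r$ be the complex $F_X$ obtained by removing all the diagonals. For $r\ge1$ let $F_r'$ be the one obtained by removing all but $H=\{z_r=z_0\}$.
Since $n+e=n$, the restriction of $p_r$ to $H\simeq\CC^r$ is $p_{r-1}$. The other diagonals cut out on $H$ exactly the diagonals of $\CC^r$.
So the residue along $H$ gives an exact triangle
\[
F_r'\longrightarrow F_r\longrightarrow F_{r-1}\longrightarrow F'_r[1].
\]
Put $F=\on{holim}F_r$. By Proposition \ref{prop:top} it is constructible, and its stalks are the homotopy limits of the stalks.
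On a stratum of dimension $d$ the stalks of the $F_r$ lie in $D^{\le-d}$. The tower is surjective on $H^{-d}$ there, because $F_r'$ satisfies $({\rm P}^-)$.
Hence $F$ satisfies $({\rm P}^-)$, and $F\to F_0$ is surjective on $H^{-1}$.

Finally, $F_r$ is a $*$-direct image from a stratum of dimension $r+1$. So $j_S^!F_r=0$ for $r\ge\dim S$. Being a right adjoint, $j_S^!$ commutes with homotopy limits. Thus $j_S^!F=0$. \qed

\medskip

\noindent{\sl End of the proof of Theorem \ref{thm:naive}:}
We show that each of (ii)--(v) fails.

If (ii) held, the nonzero object $F$ would lie in both ${}^pD^{\le0}$ and ${}^pD^{\ge1}$, which is impossible.

Suppose that $\mathcal P$ is abelian. Factor $F\to F_0$ in $\mathcal P$ as an epimorphism $a:F\to I$ followed by a monomorphism $b:I\to F_0$.
The cone of $a$ satisfies $({\rm P}^-)$ and has the same $!$-restrictions as $I$, so it lies in $\mathcal P$.
As $a$ is an epimorphism, the map $I\to\on{Cone}(a)$ is zero. So $I$ is a direct summand of $F$, and $j_S^!I=0$ for all $S$.

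The fiber $X$ of $b$ satisfies $({\rm P}^-)$, since $b$ is surjective on $H^{-1}$. It satisfies $({\rm P}^+)$, since $j_S^!X=j_S^!F_0[-1]$.
As $b$ is a monomorphism, the map $X\to I$ is zero. So $I$ is a direct summand of $F_0$, and $j_{S_0}^!I=0$ forces $I=0$.
This contradicts the surjectivity on $H^{-1}$. Hence (iii) fails.

By Theorem \ref{thm:complete}, (iv) implies (v), so it remains to disprove (v). Consider the bialgebra
\[
A=\k[t]\otimes\k[x]/(x^2-x),\qquad\Delta t=t\otimes1+1\otimes t,\qquad\Delta x=x\otimes1+1\otimes x-x\otimes x.
\]
It is graded by $\ZZ_+\times\TT$, and hence by $L$ with $\deg t=n$ and $\deg x=e$. Let $E$ be the direct summand of $E_A$ of total degree $(1,\ol1)$.
It is nonzero, because $tx\in A_n$.

Let $M$ be a column with entries $m_i$. Then $BE_A(M)$ is the tensor product of the components of degrees $m_i$ of the reduced bar complex of $A$.
Since $\k[x]/(x^2-x)=\k\times\k$, we have $\on{Tor}^A(\k,\k)=\on{Tor}^{\k[t]}(\k,\k)$, which lies in degrees $(*,\ol0)$. So $BE(M)$ is acyclic.
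Every stratum contains a cell with one column, and $BE$ is constructible. Hence $BE$ is acyclic, and so is $B(E\otimes\Lambda)$. \qed

\section{Factorizing perverse sheaves and bialgebras}\label{sec:fact}

\paragraph{External products.}
Now let $\Lambda=\k$ and $\bZ=\bigsqcup_{n\in L}Z(\CC,L)_n$. The component $n=0$ is a point, labelled by the empty matrix.
We regard $\bZ^2$ as the space of cycles with coefficients in $L^2$, which again satisfies Assumptions \ref{ass}.
Its cells are labelled by pairs $(M_1,M_2)$ of matrices over $L$ of the same size, with no common zero row or column.
Let $\ol M_i$ be obtained by deleting the zero rows and columns of $M_i$. For two cellular complexes, or for two Janus presheaves, put
\[
(X_1\boxtimes X_2)(M_1,M_2)=X_1(\ol M_1)\otimes X_2(\ol M_2).
\]
In the first case this is the usual external product. In the second case it is a Janus presheaf, because a set $\Sup$ over $L^2$ is the product of two such sets over $L$.

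\begin{lem}\label{lem:EZ}
For $F_1,F_2$ supported on some $Y_r$ there is a natural quasi-isomorphism $\Omega(F_1\boxtimes F_2)\to\Omega F_1\boxtimes\Omega F_2$, compatible with associativity and symmetry.
\end{lem}

\pf This is a version of the Eilenberg--Zilber shuffle map. A vertical contraction $g:(N_1,N_2)\to(M_1,M_2)$ induces $g_i:\ol N_i\to\ol M_i$.
The $g$ inducing a given pair $(g_1,g_2)$ are the faces of the braid arrangement in an open convex cone $O\subset\RR^{r(\ol N_1)+r(\ol N_2)}$.
The inequalities defining $O$ say that the order of the rows of each $\ol N_i$, and that of the rows of $(M_1,M_2)$, is respected.

If $g$ is a chamber, send $g\otimes x_1\otimes x_2$ to $\pm(g_1\otimes x_1)\otimes(g_2\otimes x_2)$, with the shuffle sign and the Koszul sign. Otherwise send it to zero.
This commutes with the differentials. Indeed, the two chambers adjacent to a wall in $O$ contribute opposite signs, and on a chamber both differentials split a row of $\ol N_1$ or of $\ol N_2$, with the signs given by the product orientation.
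It commutes with the Janus operations, since these do not change which rows of $N_1$ and $N_2$ are zero.

Filtering by $r(\ol N_1)+r(\ol N_2)$ and applying Lemma \ref{lem:cone}(b), we see that the map is a quasi-isomorphism. Associativity and symmetry are those of the shuffle signs. \qed

\medskip

For $\Fc=(F_r)$ and $\Fc'=(F'_r)$ define $\Fc\boxtimes\Fc'=\on{hocolim}_rF_r\boxtimes F'_r$ in $D^{\infty/2}(\bZ^2)$. This makes sense because $Y_r\times Y_r\subset Y_{2r}$.
By the lemma, $\Phi(\Fc\boxtimes\Fc')\simeq\Phi\Fc\boxtimes\Phi\Fc'$.

\paragraph{The disjoint locus.}
Let $\bZ^m_{\rm dis}\subset\bZ^m$ be the open union of cells formed by tuples of cycles with disjoint supports.
If a cell $U_M$ lies in an open union of cells, then so does every $U_N$ with a contraction $N\to M$.
So the definition of $D^{\infty/2}$ and Propositions \ref{prop:dual} and \ref{prop:Phi} apply to such a union without change, with $\Jc$ replaced by the full subcategory on its cells.
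The equivalence $\Phi$ commutes with restriction to it.

The addition map $a:\bZ^2_{\rm dis}\to\bZ$ induces a bijection from contractions onto $(M_1,M_2)$ to contractions onto $M_1+M_2$.
Hence $a^*$ commutes with $\Omega$. It is therefore defined on $D^{\infty/2}$, and $\Phi(a^*\Fc)(M_1,M_2)=\Phi\Fc(M_1+M_2)$.

\begin{Defi}
A \emph{factorizing perverse sheaf} is an object $\Fc\in\Perv(\bZ,\on{Vect}_\k)$, equal to $\k$ on the component $n=0$, together with an isomorphism
$\theta:(\Fc\boxtimes\Fc)|_{\bZ^2_{\rm dis}}\to a^*\Fc$. We require $\theta$ to be the identity on $\bZ\times\{0\}$, invariant under exchanging the factors, and associative on $\bZ^3_{\rm dis}$.
\end{Defi}

\begin{thm}\label{thm:fact}
The category of factorizing perverse sheaves on $\bZ$ is equivalent to that of $L$-graded bialgebras in $\on{Vect}_\k$.
In particular, factorizing perverse sheaves on the Ran space of $\CC$ are equivalent to unital and counital $\k$-bialgebras.
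\end{thm}

\pf By the above, a factorizing perverse sheaf is a Janus sheaf $E$, on matrices of all contents, with isomorphisms
$\theta:E(\ol M_1)\otimes E(\ol M_2)\to E(M_1+M_2)$ for $M_1,M_2$ with disjoint supports. They are unital, symmetric and associative, and commute with the Janus operations.
For a bialgebra $A$ the sheaf $E_A$ has an evident structure of this kind.

Conversely, given $(E,\theta)$, let $A_m$ be the value of $E$ on the $1\times1$ matrix $(m)$, and $A_0=\k$. Define $\mu_{a,b}$ and $\Delta_{a,b}$ by the contractions of the column and of the row with entries $a,b$ to $(a+b)$.
Functoriality of $E$ gives associativity and coassociativity, and \eqref{eq:janus} gives \eqref{eq:bialg} once $E$ is identified with $E_A$ as follows.

Writing $M$ as the sum of its one-entry matrices, we get from $\theta$ a canonical isomorphism $\bigotimes A_{m_{ij}}\simeq E(M)$.
Given a contraction $N\to M$, write $N$ as the sum of its blocks lying over the entries of $M$.
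Since $\theta$ commutes with the Janus operations, the contraction acts as the tensor product of the contractions of these blocks.
When two adjacent rows or columns are added, each factor is some $\mu_{a,b}$ or $\Delta_{a,b}$, or an identity.
So $A$ is a bialgebra and $(E,\theta)\simeq E_A$. The same description shows that morphisms compatible with $\theta$ are exactly the homomorphisms of graded bialgebras.

Finally, a $\TT$-graded bialgebra is the same as an ordinary bialgebra, with $A_{\ol1}$ the kernel of the counit \cite[Ex.~5.2]{KS}. \qed

\begin{thebibliography}{99}
\small

\bibitem{Bei} A. Beilinson. On the derived category of perverse sheaves. In: Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne. Faisceaux pervers. {\em Ast\'erisque} 100 (1982).

\bibitem{FN} E. Fadell, L. Neuwirth. Configuration spaces. {\em Math. Scand.} 10 (1962), 111--118.

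\bibitem{Gra} D. Graves. Composing PROBs. arXiv:2105.13166.

\bibitem{Gum} S. Guminov. Perverse sheaves on smooth toric varieties and stacks. arXiv:2412.19787.

\bibitem{HS} M. Hovey, N. Strickland. Morava $K$-theories and localisation. {\em Mem. Amer. Math. Soc.} 139 (1999), no.~666.

\bibitem{Kal} A. Kalugin. A note on a quantization via the Ran space. arXiv:1911.05424.

\bibitem{KS-shuffle} M. Kapranov, V. Schechtman. Shuffle algebras and perverse sheaves. arXiv:1904.09325.

\bibitem{KS-I} M. Kapranov, V. Schechtman. PROBs and perverse sheaves I. Symmetric products. arXiv:2102.13321.

\bibitem{KS} M. Kapranov, V. Schechtman. PROBs and perverse sheaves II. Ran spaces and $0$-cycles with coefficients. arXiv:2209.02400.

\bibitem{KSSY} M. Kapranov, V. Schechtman, O. Schiffmann, J. Yuan. The Langlands formula and perverse sheaves. arXiv:2412.01638.

\bibitem{Lej} D. Lejay. Constructible hypersheaves via exit paths. arXiv:2102.12325.

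\bibitem{NR} A. Neeman, A. Ranicki. Noncommutative localisation in algebraic $K$-theory I. {\em Geom. Topol.} 8 (2004), 1385--1425.

\bibitem{Pos} L. Positselski. Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence. {\em Mem. Amer. Math. Soc.} 212 (2011), no.~996.

\bibitem{Ras} S. Raskin. $D$-modules on infinite dimensional varieties. Preprint, 2015.

\bibitem{Spa} N. Spaltenstein. Resolutions of unbounded complexes. {\em Compositio Math.} 65 (1988), 121--154.

\bibitem{Tho} R. Thomason. Homotopy colimits in the category of small categories. {\em Math. Proc. Cambridge Philos. Soc.} 85 (1979), 91--109.

\end{thebibliography}

\end{document}
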